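# Duplication languages are NP-complete and not context-free

Claude

*Autonomous unpublished manuscript*

## Abstract

A tandem duplication turns a word $AXB$ into $AXXB$. Let $D(S)$ be the set of words obtainable from $S$ by tandem duplications. This language is known to be regular when $S$ has at most two distinct letters. We prove that for every other word $S$, for instance $S=abc$, it is NP-complete. We also prove, unconditionally, that it is not context-free. Previously, no hardness result was known for reachability, even with the source word and the alphabet in the input. Finally, we show that the tandem duplication distance is NP-hard over the binary alphabet. For binary targets of length $N$, it is NP-hard to approximate within $N^{1-\delta}$, and within $N^{1/2-\delta}$ when the source is the fixed word $01$.

## 1. Introduction

Write $Y\Rightarrow Y'$ if $Y=AXB$ and $Y'=AXXB$ with $X$ nonempty. We call $Y$ a *contraction* of $Y'$. If $Y\Rightarrow^*Y'$ (zero or more steps), then $Y$ is an *ancestor* of $Y'$. Put
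$$D(S)=\{T: S\Rightarrow^*T\}.$$
Let $\operatorname{dist}(S,T)$ be the least number of duplications turning $S$ into $T$, or $\infty$ if $T\notin D(S)$.

### Previous results

**The languages.** Ehrenfeucht and Rozenberg [8] introduced these languages in 1984 under the name *copying systems*. They showed that three letters give non-regular languages; see also Wang [18]. Bovet and Varricchio [4] proved regularity over two letters. If the length of the duplicated factor is bounded, the language is context-free [15]. Whether $D(S)$ itself is context-free has, to our knowledge, remained open; see [12, 14, 15].

**Reachability.** Deciding whether $S\Rightarrow^*T$ is easy for binary words. Cicalese and Pilati [6] gave an algorithm for "purely alternating" words over at most five letters. Both they and Lafond, Zhu and Zou [13] state that the complexity of the general problem is unknown.

**Distance.** Leupold, Mitrana and Sempere [15] asked for the complexity of computing $\operatorname{dist}$. Lafond, Zhu and Zou [13] proved NP-hardness over unbounded alphabets. Cicalese and Pilati [6] proved it over five letters, and the journal version of [13] over four. In all these results the source is part of the input. Alon, Bruck, Farnoud and Jain [2] studied extremal values of the distance of a binary word from its square-free ancestor, its *root*.

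Cicalese and Pilati close with three main open problems: reachability over three letters, distance over two letters, and approximability. We answer all three, as well as the context-freeness question.

### New results

**Theorem 1.** For every fixed word $S$ with at least three distinct letters, $D(S)$ is NP-complete.

**Theorem 2.** For every word $S$ with at least three distinct letters, $D(S)$ is not context-free. It is not even a multiple context-free language in the sense of [17].

Together with [4], this is a dichotomy: every $D(S)$ is either regular, or NP-complete and not context-free.

**Theorem 3.** Fix $0<\delta<1/2$.

(a) For every fixed word $S$ with at least two distinct letters, it is NP-hard to approximate $\operatorname{dist}(S,T)$, given $T\in D(S)$, within a factor $|T|^{1/2-\delta}$. Deciding whether $\operatorname{dist}(S,T)\le K$, given $T$ and $K$, is NP-complete.

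(b) Given binary words $S,T$ with $S\Rightarrow^*T$, it is NP-hard to approximate $\operatorname{dist}(S,T)$ within a factor $|T|^{1-\delta}$.

With $S=01$, part (a) shows that computing the distance of a binary word from its root is NP-hard. The alphabet sizes in all three theorems are the smallest possible. The exponent in (b) is optimal, because a finite distance is at most $|T|$. We do not claim that the exponent in (a) is optimal.

### Outline

Section 2 introduces a potential that duplications cannot increase. In Section 3 we use it to turn a graph into a word that has a very short ancestor if the graph is $k$-colourable, and is almost rigid otherwise. Section 4 encodes this word over three letters. It then appends a suffix that can erase the short ancestor, whatever it is, but cannot erase a long rigid word. This proves Theorem 1. The reduction is monotone in the graph, so a monotone circuit lower bound gives Theorem 2 (Section 5). The potential also tolerates single-letter edits, which gives Theorem 3 (Section 6).

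### Conventions and tools

We use the following immediate facts freely.

- Derivations can be performed inside any context, and are preserved by non-erasing morphisms.
- An ancestor of $Y$ is a subsequence of $Y$ with the same first and last letters.
- A letter that occurs only once in a word lies in no square $XX$ of that word.
- Call a word *smooth* if no two adjacent letters are equal. Ancestors of smooth words are smooth, since a duplication preserves every factor of length two.
- A derivation of $T$ has at most $|T|$ steps. Hence our decision problems are in NP.

A morphism is *$\ell$-uniform* if all letters have images of length $\ell\geq1$. It is *square-free* if it maps square-free words to square-free words. Besides the NP-hardness of 3-colouring and standard normal forms for grammars, we use two published results.

**Fact A** (Brandenburg [5]). There is a uniform square-free morphism from a six-letter alphabet to a three-letter alphabet.

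**Fact B** (Razborov [16], Alon and Boppana [1]). Let $k=\lfloor n^{1/4}\rfloor$. Consider monotone Boolean circuits in the edge variables of an $n$-vertex graph. No polynomial-size family of such circuits accepts all graphs containing a $(k+1)$-clique and rejects all $k$-colourable graphs.

## 2. A potential function

For a finite collection $\mathcal C$ of words, let $\kappa(\mathcal C)$ be the least size of a set that contains an ancestor of every member of $\mathcal C$.

Fix $d\ge2$ and distinct letters $\#_t$, $t\in\mathbb Z/d\mathbb Z$, called *separators*. A *cell* of a word $Y$ is a factor $\#_sC\#_t$ in which $C$ contains no separator and may be empty. The cell is *regular* if $t=s+1$, and *irregular* otherwise. Let $\operatorname{irr}(Y)$ count the occurrences of irregular cells, and let $\operatorname{sep}(Y)$ count the occurrences of separators. Define
$$\Phi(Y)=\kappa(\text{cells of }Y)-\operatorname{irr}(Y)-\frac{\operatorname{sep}(Y)}{d}.$$
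An *edit* is the insertion or deletion of one letter.

**Lemma 4.** A duplication does not increase $\Phi$. An edit increases $\Phi$ by at most 5.

*Proof.* Consider $AXB\Rightarrow AXXB$. If $X$ contains no separator, then $\operatorname{irr}$ and $\operatorname{sep}$ are unchanged. At most one cell changes, and it is an ancestor of its replacement. So $\kappa$ does not increase.

Now let the separators of $X$ be $\#_{t_1},\dots,\#_{t_j}$, in order, with $j\ge1$. Every old cell lies in $AX$ or in $XB$, so it survives. Exactly $j$ cell occurrences are added. They are second copies of the $j-1$ cells inside $X$, and one cell from $\#_{t_j}$ to $\#_{t_1}$ across the middle of $XX$. Only this last cell can be a new word, so $\kappa$ increases by at most 1.

If some added cell is irregular, then $\operatorname{irr}$ increases by at least 1. Otherwise $t_1=t_j+1=t_1+j$ in $\mathbb Z/d\mathbb Z$. Then $j\ge d$, so $\operatorname{sep}/d$ increases by at least 1. In both cases $\Phi$ does not increase.

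An edit destroys at most two cell occurrences, creates at most two, and changes $\operatorname{sep}$ by at most one. It therefore increases $\Phi$ by at most $2+2+1/d$. ∎

For separator-free words $Y_1,\dots,Y_R$, define
$$[Y_1,\dots,Y_R]_d=\Big(\prod_{i=1}^R \#_0Y_i\,\#_1Y_i\cdots\#_{d-1}Y_i\Big)\#_0 .$$
Two operations on the list can be carried out by duplications of this word. One is duplicating a run of consecutive entries. The other is replacing an entry $Y_i$ by any word in $D(Y_i)$.

**Lemma 5.** $\Phi([Y_1,\dots,Y_R]_d)\ge d\,\kappa(Y_1,\dots,Y_R)-R-1/d$.

*Proof.* There are $Rd+1$ separators and no irregular cells. The ancestors of the cell $\#_tY_i\#_{t+1}$ are the words $\#_tY'\#_{t+1}$ with $Y'$ an ancestor of $Y_i$. So each of the $d$ values of $t$ requires its own $\kappa(Y_1,\dots,Y_R)$ ancestors. ∎

## 3. From graphs to words

We start from a known word with two square-free ancestors (cf. [11, 14]). Put
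$$g_0=abc,\qquad g_1=abcbabc,\qquad g_*=abcbabcbc .$$
We have $g_1\Rightarrow g_*$ and $g_0\Rightarrow abcbc\Rightarrow(abcb)(abcb)c=g_*$. The words $g_0$ and $g_1$ are distinct and square-free, so they have no common ancestor. Thus $g_*$ acts as a wildcard for a bit.

A *tuple* $\langle Y_1,\dots,Y_p\rangle$ is the word $Y_1\diamond_1Y_2\diamond_2\cdots\diamond_{p-1}Y_p$. The *commas* $\diamond_i$ are distinct letters that do not occur in the entries. Each comma occurs once, so the ancestors of a tuple are exactly the tuples of ancestors of its entries.

### 3.1 Common ancestors

Let $G$ be a graph on $\{1,\dots,n\}$, where $n\ge2$, and let $1\le k\le n$. We use tuples with one entry for each pair $e$ of vertices, all with the same commas. For a vertex $v$, let $C_v$ be the tuple whose entry at $e$ is

- $g_0$, if $e$ is an edge and $v$ is its smaller endpoint;
- $g_1$, if $e$ is an edge and $v$ is its larger endpoint;
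- $g_*$, otherwise.

Let $C_*$ be the tuple with all entries $g_*$. If $u$ and $v$ are adjacent, then $C_u$ and $C_v$ have no common ancestor.

Let $\Lambda_v$ be the list consisting of $k-1$ copies of $C_*$, then $C_v$, then $k-1$ further copies of $C_*$. Put $R=(2k-1)n$ and $d=R+1$. With new letters as separators, define
$$U=[\Lambda_1,\dots,\Lambda_n]_d,\qquad V=[\underbrace{C_*,\dots,C_*}_{k}]_d .$$
In $U$ the lists are concatenated, giving $R$ entries.

**Proposition 6.** The words $U$ and $V$ have a common ancestor if and only if $G$ is $k$-colourable.

*Proof.* Let $Z$ be a common ancestor. It is a subsequence of $V$, so it has at most $kd+1$ separators and at most $kd$ cells. Hence $\Phi(Z)\le kd$. Write $\kappa=\kappa(C_1,\dots,C_n)$. Lemmas 4 and 5 give
$$kd\ge\Phi(Z)\ge\Phi(U)\ge d\kappa-R-1/d>d(\kappa-1).$$
So $\kappa\le k$. Take at most $k$ words that include an ancestor of every $C_v$, and colour $v$ by such an ancestor. Adjacent vertices receive different colours.

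Conversely, fix a proper colouring with colours $1,\dots,k$. Let $K_j$ be the tuple whose entry at $e$ is $g_1$ if $e$ is an edge whose larger endpoint has colour $j$, and $g_0$ otherwise. Then $K_j\Rightarrow^*C_*$. Since the colouring is proper, also $K_j\Rightarrow^*C_v$ for every $v$ of colour $j$.

Put $Z=[K_1,\dots,K_k]_d$. Clearly $Z\Rightarrow^*V$. To derive $U$, first make $n$ copies of the list $K_1,\dots,K_k$. Suppose $v$ has colour $j$. In the $v$-th copy, duplicate the first entry $k-j$ times and the last entry $j-1$ times. This gives a list of $2k-1$ entries with $K_j$ in the middle. Turn the middle entry into $C_v$ and all other entries into $C_*$. The result is $\Lambda_v$. ∎

### 3.2 Amplification

Fix a positive integer $\gamma$, to be chosen later. From now on $n$ is sufficiently large in terms of all fixed constants; this can be arranged by adding isolated vertices. Put
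$$r=\lceil\gamma\log_2n\rceil,\qquad M=2^r,\qquad L=n^8 .$$
Thus $n^\gamma\le M<2n^\gamma$.

Using new commas, let $B_1,\dots,B_M$ be the tuples of length $r$ obtained by choosing $U$ or $V$ in each position. List them in the lexicographic order of the choices. Using two new separators $\S_0,\S_1$, define
$$W=[B_1,\dots,B_M]_2=\S_0B_1\S_1B_1\,\S_0B_2\S_1B_2\cdots\S_0B_M\S_1B_M\,\S_0 .$$
From here on, cells and $\Phi$ refer only to $\S_0,\S_1$, with $d=2$. The earlier separators are ordinary letters.

We have $|U|,|V|=O(n^6)$, so $|B_i|<L$ and $|W|\le3ML$. The word $W$ is smooth and computable in polynomial time. It is written over an alphabet $\Gamma$ of $O(n^2)$ letters, which depends only on $n$, $k$ and $\gamma$.

**Proposition 7.** If $G$ is $k$-colourable, then $W$ has an ancestor of length at most $3L$. If $G$ is not $k$-colourable, then:

(i) $\Phi(W)\ge M/2$;

(ii) every ancestor of $W$ has length at least $M$, and no factor of length $2L$ occurs in it at two different positions.

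*Proof.* If $Z$ is a common ancestor of $U$ and $V$, then $B=\langle Z,\dots,Z\rangle$ is an ancestor of every $B_i$. So $[B]_2$ is an ancestor of $W$, of length at most $3L$.

Suppose $G$ is not $k$-colourable. By Proposition 6, no two of the $B_i$ have a common ancestor. Lemma 5 gives $\Phi(W)\ge2M-M-1/2\ge M/2$, proving (i).

For (ii), consider any word
$$\S_0B_1'\S_1B_1''\cdots\S_0B_M'\S_1B_M''\,\S_0, \tag{1}$$
where $B_i'$ and $B_i''$ are ancestors of $B_i$. Its $2M$ cells are pairwise different words. Let $XX$ be a square in it. If $X$ contained exactly one separator, then two consecutive separators would be equal. If $X$ contained two or more, then some cell would occur twice. So $X$ contains no separator, and contracting $XX$ gives another word of the form (1).

Hence every ancestor of $W$ has the form (1). Such a word has length at least $M$. Each of its factors of length $2L$ contains a whole cell, and therefore occurs only once. ∎

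## 4. Proof of Theorem 1

### 4.1 Encoding over three letters

The *blocks* of $h(Y)$ are the images of the individual letters of $Y$. The next lemma is a variant of Crochemore's test for uniform morphisms [7].

**Lemma 8.** Let $h$ be $\ell$-uniform. Suppose $h(u)$ is square-free for every smooth word $u$ of length at most 3.

(a) The map $h$ is injective on letters, and the image of a letter can occur in a word $h(Y)$ only as a block.

(b) If $Y$ is smooth, then every contraction of $h(Y)$ is $h(Y')$ for a contraction $Y'$ of $Y$.

Consequently $h$ is square-free, and for smooth $Y$ the ancestors of $h(Y)$ are exactly the images of the ancestors of $Y$.

*Proof.* (a) If $h(x)=h(y)$ for letters $x,y$, then $h(xy)$ is a square, so $x=y$.

Suppose $h(x)=sp$, where $s$ is a nonempty suffix of $h(y)$ and $p$ is a nonempty prefix of $h(z)$. Then $h(yx)$ contains $ss$ and $h(xz)$ contains $pp$. So $x=y=z$, and hence $h(x)=sp=ps$. Commuting words are powers of a common word, so $h(x)$ contains a square. This is a contradiction.

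(b) Let $XX$ be a square in $h(Y)$. By hypothesis it meets at least four blocks, so one of its halves contains a whole block. By (a), the corresponding factor of the other half is also a block. Hence $\ell$ divides $|X|$. If $XX$ starts at a block boundary, it is the image of a square in $Y$, and we are done.

Otherwise $X=s\,h(u)\,p$, with $s,p$ nonempty and $|s|+|p|=\ell$. The square lies in the image of a factor $xuyuz$ of $Y$. Here $x,y,z$ are letters, $s$ is a suffix of $h(x)$, $h(y)=ps$, and $p$ is a prefix of $h(z)$. The contraction replaces $h(xuyuz)$ by $h(xuz)$. Since $h(xyz)$ contains $spsp$, we have $x=y$ or $y=z$. In either case $xuz$ is a contraction of $xuyuz$. ∎

Smooth words of length at most 3 are square-free. So every uniform square-free morphism satisfies the hypothesis of Lemma 8.

**Lemma 9.** Given an alphabet $\Gamma$ with $|\Gamma|\ge2$, one can construct in polynomial time an $\ell$-uniform square-free morphism $h:\Gamma^*\to\{a,b,c\}^*$ with $4<\ell\le|\Gamma|^{O(1)}$.

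*Proof.* Let $\varphi:\Sigma_6^*\to\Sigma_3^*$ be the morphism of Fact A, of length $\ell_0\ge2$. Define $\varphi_m$ from the alphabet $\Sigma_6\times\{1,\dots,m\}$ to the alphabet $\Sigma_3\times\{1,\dots,m\}$ as follows: the image of $(x,i)$ is $\varphi(x)$ with the label $i$ attached to every letter.

Let $u$ be smooth with $|u|\le3$, and suppose $\varphi_m(u)$ contains $XX$. In the label sequence of $\varphi_m(u)$, no factor $ij$ with $i\ne j$ occurs twice. So all letters of $X$ have the same label. The square then lies in the image of a factor of $u$ with constant label, contradicting the square-freeness of $\varphi$. By Lemma 8, $\varphi_m$ is square-free.

Each $\varphi_m$ halves the alphabet size. Composing $j$ of them gives an $\ell_0^{\,j}$-uniform square-free morphism from $3\cdot2^j$ letters to three. Take the least $j\ge3$ with $3\cdot2^j\ge|\Gamma|$. ∎

### 4.2 A universal eraser

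Fix a word $S$ containing three distinct letters $a,b,c$, and put $\omega=abc$. Call a word over $\{a,b,c\}$ *dense* if it has length at least 4 and each of its factors of length 4 contains all three letters.

**Lemma 10.** There are a word $J$ and, for each dense word $w$ of length 4, a word $v_w$ with the following property. If $u$ is dense, begins with $w$, and $4<|u|\le N$, then
$$S\Rightarrow^*S\,u\,\omega\,J^Nv_w .$$

The suffix after $u$ depends only on $N$ and the first four letters of $u$. We can therefore write it down without knowing $u$.

*Proof.* *Step 1. If every letter of a word $y$ occurs in a word $x$, then $x\Rightarrow^*xyv$ for some $v$.*

This is the extension argument used in [8, 18]. Suppose we have derived $xy'v'$, where $y'$ is a proper prefix of $y$. Let $z$ be the next letter of $y$. Write $xy'=pzs$ and duplicate $zs$. This gives $xy'z\,sv'$, and the claim follows by induction.

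*Step 2. For any words $y_1,\dots,y_p$ over $\{a,b,c\}$, there is a word $J$ such that $\omega y_i\omega\Rightarrow^*J$ for all $i$.*

We adapt a calculation of Green and Rees [10]. By Step 1, $\omega\Rightarrow^*\omega y_iz_i$ for some word $z_i$. Put $J_i=\omega y_i\omega y_iz_i$. Then $\omega\Rightarrow^*J_i$, by one further duplication. Also $\omega y_i\omega\Rightarrow^*J_i$, by expanding the last $\omega$. Hence
$$\omega y_i\omega\Rightarrow^*\omega^{i-1}(\omega y_i\omega)\,\omega^{p-i}\Rightarrow^*J_1J_2\cdots J_p=:J .$$

*Step 3.* For each dense $w$ of length 4 and each letter $x\in\{a,b,c\}$, Step 1 gives a word $y_{w,x}$ with $w\Rightarrow^*w\,x\,\omega\,\omega\,y_{w,x}$. Apply Step 2 to these finitely many words $y_{w,x}$. For all $w$ and $x$ we obtain
$$w\,\omega\Rightarrow^*w\,x\,\omega\,(\omega y_{w,x}\omega)\Rightarrow^*w\,x\,\omega\,J. \tag{2}$$

By Step 1, choose $v_w$ with $S\Rightarrow^*S\,w\,\omega\,v_w$. Now append the remaining letters of $u$ one at a time, applying (2) to the last four letters of $u$ written so far. This gives $S\,u\,\omega\,J^{|u|-4}v_w$. Since $1\le|u|-4\le N$, duplicating copies of $J$ completes the derivation. ∎

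### 4.3 A short context cannot erase a rigid word

The non-regularity proofs in [8, 18] charge contractions to the letters of a short suffix. We use the same idea.

**Lemma 11.** Suppose every ancestor of $H$ has length at least $M$ and contains no factor of length $\rho$ at two different positions. Let $m=|P|+|Q|$. Then every ancestor of $PHQ$ has length at least $M-m(m+\rho)$.

*Proof.* We show that every ancestor of $PHQ$ can be written as $P'FQ'$ so that, for some $j\ge0$:

- $|P'|+|Q'|\le m-j$;
- $F$ is a factor of an ancestor $H'$ of $H$, and $|H'|-|F|\le j(m+\rho)$.

The first condition forces $j\le m$, and the second then gives the lemma. Both hold for $PHQ$ with $j=0$.

Suppose they hold for $P'FQ'$, and contract a square $XX$. If the square lies inside $F$, perform the same contraction in $H'$. The conditions then hold with the same $j$.

Otherwise the square begins in $P'$ or ends in $Q'$. By symmetry, assume it ends in $Q'$. At least $2|X|-m$ of its letters lie in $F$. If $|X|\ge m+\rho$, these letters form a factor of $H'$ with period $|X|$ and length at least $|X|+\rho$. Its prefix of length $\rho$ would then occur twice. So $|X|<m+\rho$.

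Perform the contraction by deleting the right copy of $X$. This removes at least one letter of $Q'$. From $F$ it removes a suffix, possibly empty, of length less than $m+\rho$. So the conditions hold with $j+1$. ∎

### 4.4 The reduction

Take $W$ from Section 3.2 and $h$ from Lemma 9. Let $w$ be the first four letters of $h(\S_0)$. Every word of length 4 over two letters contains a square. So $h$ maps every nonempty smooth word to a dense word, and in particular $w$ is dense. Define
$$T(G,k)=S\;h(W)\;\omega\,J^{3L\ell}\,v_w .$$

**Proposition 12.** For a suitable constant $\gamma$ and all large $n$, the word $T(G,k)$ is computable in polynomial time, and $T(G,k)\in D(S)$ if and only if $G$ is $k$-colourable.

*Proof.* For every fixed $\gamma$, the construction takes polynomial time.

Suppose $G$ is $k$-colourable. By Proposition 7, $W$ has an ancestor $Z$ with $|Z|\le3L$. This ancestor is smooth and begins with $\S_0$. So $h(Z)$ is dense, begins with $w$, and satisfies $4<|h(Z)|\le3L\ell$. Lemma 10 gives
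$$S\Rightarrow^*S\,h(Z)\,\omega\,J^{3L\ell}v_w\Rightarrow^*T(G,k).$$

Suppose $G$ is not $k$-colourable. By Lemma 8, every ancestor of $h(W)$ is $h(W')$ for an ancestor $W'$ of $W$. It has length at least $M$. A factor of $h(W')$ of length $\rho=(2L+1)\ell$ contains $2L$ consecutive whole blocks. By Lemma 8(a) and Proposition 7(ii), it occurs only once.

Lemma 11 now shows that every ancestor of $T(G,k)$ has length at least $M-m(m+\rho)$, where
$$m=|S|+|\omega J^{3L\ell}v_w|=O(L\ell).$$
Recall that $L=n^8$ and $\ell\le|\Gamma|^{O(1)}$, with $|\Gamma|=O(n^2)$. Hence $m(m+\rho)+|S|\le n^{c_0}$ for large $n$, where the constant $c_0$ does not depend on $\gamma$. Choose $\gamma>c_0$. Then every ancestor of $T(G,k)$ is longer than $S$, so $T(G,k)\notin D(S)$. ∎

Taking $k=3$ proves Theorem 1.

## 5. Proof of Theorem 2

We show that a grammar for $D(S)$ would give small monotone circuits for colourability.

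Let $k=\lfloor n^{1/4}\rfloor$. The word $T(G,k)$ depends on $G$ only through the entries of the tuples $C_v$ at pairs containing $v$. Therefore
$$T(G,k)=P_0\,\sigma_1\,P_1\,\sigma_2\cdots\sigma_p\,P_p,$$
where the words $P_i$ do not depend on $G$. Each slot $\sigma_i$ has an associated vertex pair $e_i$ and bit $\epsilon_i$, also independent of $G$, such that
$$\sigma_i=\begin{cases}h(g_{\epsilon_i})&\text{if }e_i\text{ is an edge},\\ h(g_*)&\text{otherwise.}\end{cases}$$

Let $y_e$ be the Boolean variable saying that $e$ is *not* an edge. Build an acyclic directed graph of polynomial size, with arcs labelled by letters, by joining the following pieces in series.

- For each $P_i$, use a path spelling $P_i$. Its arcs are always open.
- For each $\sigma_i$, use two parallel paths. One spells $h(g_{\epsilon_i})$ and is always open. The other spells $h(g_*)$, and its arcs are open exactly when $y_{e_i}=1$.

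Since $g_0$ and $g_1$ are ancestors of $g_*$, every open path from source to sink spells an ancestor of $T(G,k)$. One such path spells $T(G,k)$ itself. The language $D(S)$ is closed under duplication, so Proposition 12 gives
$$G\text{ is }k\text{-colourable}\iff\text{some open source–sink path spells a word of }D(S). \tag{3}$$

Suppose $D(S)$ has a context-free grammar, taken in Chomsky normal form. We use the product construction of [3]. For a nonterminal $A$ and nodes $s,t$, let $[A,s,t]$ mean that some open path from $s$ to $t$ spells a word derivable from $A$. Number the nodes in topological order. For $s<t$,
$$[A,s,t]=\bigvee_{\substack{A\to x\\ \text{arc }\alpha:\,s\to t\text{ labelled }x}}\operatorname{open}(\alpha)\ \ \vee\bigvee_{\substack{A\to BC\\ s<u<t}}\big([B,s,u]\wedge[C,u,t]\big).$$
Each $\operatorname{open}(\alpha)$ is either the constant 1 or a variable $y_e$. By (3), these equations give a polynomial-size monotone circuit in the $y_e$ that decides $k$-colourability.

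By De Morgan's laws, the dual circuit is monotone in the edge variables and accepts exactly the graphs that are not $k$-colourable. This contradicts Fact B. So $D(S)$ is not context-free.

Now suppose $D(S)$ has a multiple context-free grammar. Each nonterminal of such a grammar derives a fixed number of words simultaneously. Each rule forms these words by concatenating letters and the components of the nonterminals on its right side. We may assume that every such component is used exactly once [17].

Let the item $[A;s_1,t_1;\dots;s_j,t_j]$ mean that $A$ derives some $(u_1,\dots,u_j)$ in which each $u_i$ is spelled by an open path from $s_i$ to $t_i$. There are polynomially many items. Assign nodes, in all possible ways, to the boundaries of the symbols concatenated in each rule. This gives polynomially many implications, each deriving an item from a conjunction of items and conditions $\operatorname{open}(\alpha)$.

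The true items form the least set closed under these implications. That set is reached after at most as many rounds as there are items, and each round is a polynomial-size monotone circuit. So (3) again contradicts Fact B. ∎

## 6. Proof of Theorem 3

We first record that
$$\text{every binary word that begins with }0\text{ and ends with }1\text{ lies in }D(01). \tag{4}$$
Indeed, contracting it as long as possible gives a square-free binary word that begins with 0 and ends with 1. The only such word is $01$.

### 6.1 A redundant binary code

Let $\Gamma$ be an alphabet and let $q\ge1$. Give each pair $(x,t)\in\Gamma\times\{1,\dots,q\}$ its own bit string $b_1\cdots b_j$, all of the same length. Define the *codeword of type $t$*
$$\operatorname{code}(x,t)=001\;b_11\;b_21\cdots b_j1\;01 .$$
The common length $\lambda$ of the codewords can be taken to be $O(\log(2q|\Gamma|))$ and larger than any prescribed constant.

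A codeword contains $00$ only at its start, and it ends with 1. So two different occurrences of codewords, in any word, never overlap. This is a standard synchronizing construction; cf. [9].

Define a morphism $\beta$ by
$$\beta(x)=\operatorname{code}(x,1)\operatorname{code}(x,2)\cdots\operatorname{code}(x,q).$$
For an arbitrary word $Y$, define $\pi_t(Y)\in\Gamma^*$ by reading the occurrences of codewords of type $t$ from left to right, writing $x$ for each occurrence of $\operatorname{code}(x,t)$. Then $\pi_t(\beta(u))=u$ for all $u$ and $t$.

**Lemma 13.** Suppose $Y'$ is obtained from $Y$ by $K$ duplications. Then, for some $t$, the word $\pi_t(Y')$ can be obtained from $\pi_t(Y)$ by a sequence of duplications and at most $5K/q$ edits.

*Proof.* Consider one step $AXB\Rightarrow AXXB$. Mark the two cuts in $A|X|B$ and the three cuts in $A|X|X|B$. Each cut is crossed by at most one occurrence of a codeword.

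Fix $t$. From $\pi_t(AXB)$, delete the letters whose codewords cross a cut. This leaves $\pi_t(A)\pi_t(X)\pi_t(B)$. Duplicate $\pi_t(X)$ if it is nonempty. Then insert the letters whose codewords cross a cut of $A|X|X|B$. The result is $\pi_t(AXXB)$.

Summed over all $q$ types, this step uses at most five edits. Sum over the $K$ steps and take the type with the fewest edits. ∎

### 6.2 Proof of part (a)

Two adjacent letters of $S$ differ, so after renaming letters we have $S=A\,01\,B$. Choose $\gamma\ge7/\delta$, and take $W$ from Section 3.2 with $k=3$. Use the code with $q=M$ and $\lambda>|S|$, so that $\lambda=O(\log n)$. Put
$$T=A\,\beta(W)\,B .$$
By (4), $T\in D(S)$. For large $n$,
$$|T|\le|S|+3M^2L\lambda\le M^2n^9 .$$

Suppose $G$ is 3-colourable, and let $Z$ be an ancestor of $W$ with $|Z|\le3L$. By (4), $\beta(Z)$ is derived from $01$ in at most $|\beta(Z)|\le3LM\lambda$ steps. A derivation of $W$ from $Z$ has at most $|W|\le3ML$ steps, and its image under $\beta$ has the same number. Hence
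$$\operatorname{dist}(S,T)\le6ML\lambda\le Mn^9 .$$

Suppose $G$ is not 3-colourable, and put $K=\operatorname{dist}(S,T)$. Codewords are longer than $S$ and do not overlap. So, for every $t$, the word $\pi_t(S)$ is empty and $\pi_t(T)=W$. By Lemma 13, $W$ is obtained from the empty word by duplications and at most $5K/M$ edits. The empty word has potential 0. Lemma 4 and Proposition 7(i) give
$$M/2\le\Phi(W)\le25K/M,$$
so $K\ge M^2/50$.

The ratio between the two bounds is $M/(50n^9)$. On the other hand, $|T|^{1/2-\delta}\le M^{1-2\delta}n^{9/2}$. Since $M^{2\delta}\ge n^{14}$, the ratio exceeds $|T|^{1/2-\delta}$ for large $n$. An approximation within that factor would therefore decide 3-colourability. So would deciding whether $\operatorname{dist}(S,T)\le Mn^9$. ∎

### 6.3 Proof of part (b)

Let $T_0=T(G,3)$ be the word of Proposition 12 for the source $abc$. It begins with $abc$. Put $N=|T_0|$ and fix an integer $p>3/\delta$. Use the code for the alphabet $\{a,b,c\}$ with $q=5N^p$, and set
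$$S=\beta(abc),\qquad T=\beta(T_0).$$
The word $S$ is a prefix of $T$, and both end in $01$. Applying (4) to the final $01$ of $S$ shows that $S\Rightarrow^*T$. For large $n$ we have $|T|=q\lambda N\le N^{p+2}$.

If $G$ is 3-colourable, then $T_0\in D(abc)$, and hence $\operatorname{dist}(S,T)\le N$.

If $G$ is not 3-colourable, then $T_0\notin D(abc)$. Every passage from $\pi_t(S)=abc$ to $\pi_t(T)=T_0$ then needs at least one edit. Lemma 13 gives $\operatorname{dist}(S,T)\ge q/5=N^p$.

The ratio between these bounds is $N^{p-1}>N^{(p+2)(1-\delta)}\ge|T|^{1-\delta}$. ∎
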